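\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ez}{\epsilon_0}
\newcommand{\bx}{\langle x\rangle}
\newcommand{\bxi}{\langle\xi\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Modified scattering of fractional Hartree equations]
{Modified scattering for fractional Hartree equations with Coulomb potential: the full range for small data, and large data in the repulsive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of solutions to
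$$
i\partial_t u-|\nabla|^\al u=\lambda(|x|^{-1}*|u|^2)u,\qquad x\in\R^d .
$$
Cho, Hwang and Yang proved modified scattering for small data when $d=3$ and $\frac{17}{10}<\al<2$. We prove the sharp decay and the modified scattering of small solutions for all $1<\al<2$ and all $d\ge3$, with any spatial weight of order greater than $d/2$. For $d=3$, $\lambda>0$ and $\al>\sqrt{3/2}$ we also remove the smallness. Every solution with finite energy and with a finite moment of order $\al/(\al-1)$ scatters in the energy space after a logarithmic phase correction. This rests on a substitute for the pseudo-conformal law, built from the Legendre transform of $|\xi|^\al$.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with a fractional Laplacian arise in fractional quantum mechanics \cite{la}. With a self-consistent Coulomb field they lie between the massless boson star equation \cite{fl} and the Schr\"odinger--Poisson system. We consider the Cauchy problem
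\begin{equation}\label{eq}
\begin{cases}
i\partial_tu-|\nabla|^\al u=Vu,\quad V=\lambda|x|^{-1}*|u|^2\quad\text{in }\R^{1+d},\\
u(0)=u_0,
\end{cases}
\end{equation}
where $d\ge3$, $1<\al\le2$ and $\lambda\in\R\setminus\{0\}$. We write $p(\xi)=|\xi|^\al$ and $D=-i\nabla$, so that $|\nabla|^\al=p(D)$. The profile $v(t)=e^{itp(D)}u(t)$ solves
\begin{equation}\label{eq:v}
i\partial_tv=e^{itp(D)}Ve^{-itp(D)}v .
\end{equation}
In the frequency space this reads
\begin{equation}\label{eq:vhat}
i\partial_t\wh v(\xi)=(2\pi)^{-\frac d2}\int e^{i\phi}\,\wh V(\eta)\,\wh v(\xi-\eta)\,d\eta,\qquad \phi=t\big(p(\xi)-p(\xi-\eta)\big).
\end{equation}
The mass $\|u\|_2^2$ and the energy $E=\cK+\cP$ are conserved, where
$$
\cK(t)=\||\nabla|^{\frac\al2}u(t)\|_2^2,\qquad \cP(t)=\frac\lambda2\iint\frac{|u(t,x)|^2|u(t,x')|^2}{|x-x'|}\,dx\,dx' .
$$

Along a ray $x=t\nabla p(\xi)$ the potential of a dispersing solution has size $1/t$. One therefore expects $\wh v$ to converge only after multiplication by $e^{i\Psi\log t}$, where $\Psi$ is determined by the asymptotic state $u_+$:
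\begin{equation}\label{Psi}
\Psi(\xi)=\frac\lambda\al\int_{\R^d}\left|\frac{\xi}{|\xi|^{2-\al}}-\frac{\sigma}{|\sigma|^{2-\al}}\right|^{-1}|\wh u_+(\sigma)|^2\,d\sigma .
\end{equation}
This is the Coulomb potential of a finite measure, evaluated at $\nabla p(\xi)$. It is finite almost everywhere for each $u_+\in L^2$.

\begin{rk}
We recall the earlier results.

$(1)$ For $\al=2$, modified scattering of small solutions is due to Hayashi and Naumkin \cite{hn}. Other proofs and weaker assumptions are found in \cite{kp, vh, px}. Pusateri \cite{pu} treated the boson star equation.

$(2)$ For $1<\al<2$, the closest work is that of Cho, Hwang and Yang \cite{chy}. They proved $t^{-3/2}$ decay and modified scattering in $\bxi^{-5}L^\infty_\xi$ for $d=3$ and $\frac{17}{10}<\al<2$, assuming that
\begin{equation}\label{chy}
\|u_0\|_{H^{1500}}+\|xu_0\|_{H^3}+\|x^2u_0\|_{H^2}+\|\bxi^5\wh u_0\|_\infty
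\end{equation}
is small. They left open the remaining values of $\al$ and the dimensions $d\ge4$. We know of no later improvement.

$(3)$ For large data, Xie \cite{xie} recently proved modified scattering in $L^2$ when $\al=2$, $d=3$, $\lambda>0$ and $u_0\in H^1\cap\bx^{-1}L^2$. The proof starts from the pseudo-conformal law \cite{gv}, which is special to $\al=2$. We know of no such result for $\al<2$.
\end{rk}

Our first theorem settles both questions left in \cite{chy}. We state all results for $t\to+\infty$; negative times follow by time reversal.

\begin{thm}[Small data]\label{thm:small}
Let $d\ge3$, $1<\al<2$, $s>\frac d2$ and $m>(2-\al)\frac d2$. There exist $\bar\epsilon_0,\delta>0$ with the following property. If
\begin{equation}\label{data}
\|u_0\|_{H^s}+\|\bx^s\langle D\rangle^mu_0\|_2\le\ez\le\bar\epsilon_0,
\end{equation}
then the global solution of \eqref{eq} satisfies
\begin{equation}\label{decay}
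\|u(t)\|_\infty\lesssim\ez\langle t\rangle^{-\frac d2},
\end{equation}
and there is $u_+\in L^2$ such that, with $\Psi$ given by \eqref{Psi},
\begin{equation}\label{asympt}
\big\|e^{i\Psi\log t}\,\wh v(t)-\wh u_+\big\|_{L^2\cap L^\infty}\lesssim\ez t^{-\delta},\qquad t\ge1 .
\end{equation}
If $0\le k'<k$ and also $\|\bxi^k\wh u_0\|_\infty\le\ez$, then the $L^\infty$ estimate in \eqref{asympt} holds with the weight $\bxi^{k'}$, where $\bar\epsilon_0$ and $\delta$ now depend on $k,k'$ as well.
\end{thm}

For large data we put
$$
\beta=\frac{\al}{\al-1},\qquad \Sigma=\{g\in H^{\frac\al2}(\R^3):\bx^{\frac\beta2}g\in L^2(\R^3)\},
$$
with the natural norm.

\begin{thm}[Large data]\label{thm:large}
Let $d=3$, $\lambda>0$ and $\sqrt{3/2}<\al\le2$. For every $u_0\in\Sigma$ the global solution of \eqref{eq} satisfies $\cP(t)=O(t^{-1})$, and there is $u_+\in H^{\frac\al2}$ such that, with $\Psi$ given by \eqref{Psi},
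\begin{equation}\label{asympt2}
\lim_{t\to\infty}\big\|u(t)-e^{-itp(D)-i\Psi(D)\log t}u_+\big\|_{H^{\frac\al2}}=0 .
\end{equation}
\end{thm}

For $\al=2$ the convergence in $L^2$ is the result of \cite{xie}. The main new content of Theorem \ref{thm:large} is the range $\al<2$.

Let us describe the proofs. Theorem \ref{thm:small} follows the scheme of \cite{hn,kp,pu,chy}: a refined decay estimate, slow growth of a weighted norm, and an asymptotic ODE. The obstacle in \cite{chy} is the zero frequency. Heuristically, $\Psi$ has a singularity of order $|\xi|^{\al-1}$ there, so that $\|x^2v\|_2$ is a poor quantity to follow when $\al$ is small. We measure each low dyadic piece of $\wh v$ at its own scale, as in H\"ormander's multiplier condition. In this norm the operator in \eqref{eq:v} has size $O(1/t)$ as soon as $|u|^2$ obeys its natural $L^1$ and $L^\infty$ bounds. The weighted estimate thus becomes linear, and no analysis of resonances is needed.

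For Theorem \ref{thm:large}, let $L$ be the Legendre transform of $p$. By Young's inequality the function
$$
tp(\xi)-x\cdot\xi+tL(x/t)
$$
is nonnegative, and by convexity it does not increase along free rays. For $\al=2$ it is $|x-2t\xi|^2/4t$. We show that both properties survive quantization, up to errors concentrated in $|x|\lesssim t^{1/\al}$. The Coulomb repulsion makes these errors integrable in time. To deduce strong convergence we use the pairing argument of Tsutsumi and Yajima \cite{ty} with a test function of truncated amplitude. Such test functions, and the use of the continuity equation to obtain the limiting field, appear in \cite{xie}, together with entropy bounds and an auxiliary flow. Here a truncation at a time-dependent height lets us argue on the solution itself. The passage from $L^2$ to the energy space through moments follows an idea of \cite{bgtv}.

\begin{rk}
Smallness of \eqref{chy} implies \eqref{data} with $s=m=2$. It also implies smallness of $\|\bxi^6\wh u_0\|_\infty\lesssim\|u_0\|_{H^{24}}^{1/4}\|\bx^2u_0\|_2^{3/4}$. So the data of \cite{chy} are covered for all $1<\al<2$, with the same weight $\bxi^5$ in the conclusion, and with the explicit phase $\Psi\log t$ in place of a time integral. The condition $s>d/2$ cannot be relaxed, since otherwise $\wh u_0$ need not be bounded.
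\end{rk}

\begin{rk}
The condition $\al>\sqrt{3/2}\approx1.2247$ is equivalent to
\begin{equation}\label{range}
\beta<3+2\al .
\end{equation}
This is exactly the range in which the free flow preserves $\Sigma$, because for $\al<2$ and $t\neq 0$ the function $e^{-it|\xi|^\al}$ lies in $H^a_{loc}(\R^3)$ if and only if $a<\frac32+\al$. We do not treat large data when $1<\al\le\sqrt{3/2}$. Nor do we prove \eqref{decay}, or a rate in \eqref{asympt2}, for large data.
\end{rk}

Section 2 recalls the global theory and Section 3 gives the refined decay estimate. Section 4 contains the two weighted estimates, one for each theorem. The theorems are proved in Section 5. The appendix contains the symbolic calculus used for large data.

\medskip
{\it Notation}.

\noindent$\bullet$ The Fourier transform is unitary, $(f,g)=\int f\bar g$, $\|\cdot\|_q=\|\cdot\|_{L^q}$ and $\bx=(1+|x|^2)^{1/2}$. We write $\tau=1+t$.

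\noindent$\bullet$ In any dimension, $\varphi$ is a smooth radially nonincreasing function, equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$. We split $p=p_0+p_1$ with $p_0=\varphi p$.

\noindent$\bullet$ The letters $\mu,\mu',\nu$ denote dyadic numbers in $2^{\mathbb Z}$. We set $\varphi_\mu(\xi)=\varphi(\xi/\mu)-\varphi(2\xi/\mu)$ and $\widetilde\varphi_\mu=\varphi_{\mu/2}+\varphi_\mu+\varphi_{2\mu}$. The corresponding multipliers are $P_\mu$ and $\widetilde P_\mu$.

\noindent$\bullet$ Implicit constants may depend on the fixed parameters. In the proof of Theorem \ref{thm:large} they may also depend on the $\Sigma$ norm of the datum.

\section{Global Well-posedness}

\begin{prop}\label{gwp}
Let $d\ge3$ and $1<\al\le2$.

$(1)$ If $N\ge\frac\al2$ and $u_0\in H^N$, then \eqref{eq} has a unique solution $u\in C(\R;H^N)$. It conserves mass and energy, and it depends continuously on $u_0$, locally uniformly in time.

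$(2)$ If $d=3$ and $u_0\in\mathcal S$, then $\bx^a\partial_x^\gamma u\in C^1(\R;L^2)$ for all $\gamma$ and all $a<\frac32+\al$.
\end{prop}

\begin{proof}
Part (1) is standard; see \cite[Theorem 3.3]{chho} and \cite[Theorem 2.1]{chy}. The nonlinearity is locally Lipschitz on $H^N$ and satisfies
\begin{equation}\label{tame}
\|Vu\|_{H^N}\lesssim\|u\|_{\dot H^{1/2}}^2\|u\|_{H^N}.
\end{equation}
For fixed mass $|\cP|\lesssim\cK^{1/\al}$, so the conservation laws bound $\|u\|_{\dot H^{1/2}}$.

For (2), let $\frac32<a<\frac32+\al$ and $Y=H^a\cap\bx^{-a}L^2$. The functions $p_0$ and $e^{-itp_0}-1$ belong to the algebra $H^a$, so $p_0(D)$ and $e^{-itp_0(D)}$ are bounded on $Y$. Since $|\partial^\gamma e^{-itp_1}|\le C_{t,\gamma}\bxi^{|\gamma|}$, the operator $e^{-itp_1(D)}$ is bounded on the analogous spaces of integer order, and hence on $Y$ by interpolation. By (1), $V$ and all its derivatives are bounded. All these bounds are locally uniform in $t$, so Duhamel's formula gives $u\in L^\infty_{loc}(\R;Y)$. Interpolation with $u\in C(\R;H^N)$ for large $N$ gives continuity with any smaller weight. The equation then gives the time derivative.
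\end{proof}

\section{Time decay}

Decreasing $s$ and $m$ weakens \eqref{data}. In the proof of Theorem \ref{thm:small} we may therefore assume
$$
1<\al<2,\qquad \frac d2<s<d-1,\qquad m=(2-\al)s>m_0:=(2-\al)\frac d2 .
$$
For $r>0$ let $\|g\|_{(r)}=\|(r+|x|)^sg\|_2$. Our control norm is
$$
\|g\|_X=\sup_\mu n_\mu\|P_\mu g\|_{(r_\mu)},\qquad r_\mu=\max(1,\mu^{-1}),\qquad
n_\mu=\begin{cases}\mu^{s-\frac d2},&\mu\le1,\\ \mu^m,&\mu\ge1.\end{cases}
$$
Young's inequality gives $n_\mu\|P_\mu g\|_{(r_\mu)}\lesssim\|g\|_1+\||x|^sg\|_2$ for $\mu\le1$. For $\mu\ge1$ the operators $\mu^mP_\mu\langle D\rangle^{-m}$ are uniformly bounded on $\bx^{-s}L^2$. Hence
\begin{equation}\label{X0}
\|g\|_X\lesssim\|\bx^s\langle D\rangle^mg\|_2 .
\end{equation}
By the Cauchy--Schwarz inequality, for $R\ge0$,
\begin{equation}\label{X1}
\|P_\mu g\|_{L^1(|x|\ge R)}\lesssim\langle\mu\rangle^{-m}(1+R/r_\mu)^{\frac d2-s}\|g\|_X .
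\end{equation}
Also $\|\bx P_\mu g\|_2\lesssim\min(\mu^{\frac d2-1},\mu^{-m})\|g\|_X$. Consequently
\begin{equation}\label{X2}
\|\bxi^m\wh g\|_\infty+\|\bxi^{\frac m2}\wh g\|_2+\|xg\|_2\lesssim\|g\|_X .
\end{equation}

\begin{prop}\label{prop:decay}
Let $m_1>m_0$. There is $\delta_1>0$ such that for $t\ge1$
$$
\|e^{-itp(D)}g\|_\infty\lesssim t^{-\frac d2}\|\bxi^{m_1}\wh g\|_\infty+t^{-\frac d2-\delta_1}\|g\|_X .
$$
\end{prop}

\begin{proof}
Fix $\mu$ and put $R=(t\mu^{\al-2})^{1/2}$, so that $R^{-d}=t^{-d/2}\mu^{m_0}$. We claim that
\begin{equation}\label{dyadic-decay}
\|e^{-itp(D)}P_\mu g\|_\infty\lesssim R^{-d}\big(\|\varphi_\mu\wh g\|_\infty+\|P_\mu g\|_{L^1(|x|\ge R)}\big).
\end{equation}
If $R\mu\le1$, the left side is $\lesssim\mu^d\|\varphi_\mu\wh g\|_\infty$, which suffices.

Let $R\mu\ge1$. If $|\partial^\gamma a|\le R^{|\gamma|}$ for $|\gamma|\le d+1$, then
\begin{equation}\label{statphase}
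\Big|\int e^{i(x\cdot\xi-tp(\xi))}\widetilde\varphi_\mu(\xi)a(\xi)\,d\xi\Big|\lesssim R^{-d}.
\end{equation}
Indeed, put $\xi=\zeta/R$ and call the phase $S(\zeta)$. On the support of the amplitude, the derivatives of the amplitude are bounded, and so are the derivatives of $S$ of order at least two. We integrate by parts $d+1$ times with $\langle\nabla S\rangle^{-2}(1-i\nabla S\cdot\nabla)$. This bounds the integral by $CR^{-d}\int_{|\zeta|\sim R\mu}\langle\nabla S\rangle^{-d-1}d\zeta$. The map $\zeta\mapsto\nabla S$ is injective with Jacobian of size one, so \eqref{statphase} follows.

Now split $P_\mu g$ with the cutoff $\varphi(x/R)$. The Fourier transform of the inner part has derivatives of order $j$ bounded by $CR^j\|\varphi_\mu\wh g\|_\infty$, so \eqref{statphase} applies to it. For the outer part we use \eqref{statphase} with $a=1$ as a kernel bound. This proves \eqref{dyadic-decay}.

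Since $(r_\mu/R)^2=t^{-1}\max(\mu^{2-\al},\mu^{-\al})$, for $0<2\delta_1\le s-\frac d2$ the estimate \eqref{X1} gives
$$
R^{-d}\|P_\mu g\|_{L^1(|x|\ge R)}\lesssim t^{-\frac d2-\delta_1}\mu^{m_0}\langle\mu\rangle^{-m}\max(\mu^{2-\al},\mu^{-\al})^{\delta_1}\|g\|_X .
$$
As $0<m_0<\min(m,m_1)$, we can sum \eqref{dyadic-decay} over $\mu$ when $\delta_1$ is small.
\end{proof}

\section{Weighted Energy Estimate}

\subsection{The estimate for small data}

\begin{prop}\label{prop:mult}
Let $t\ge0$ and $W=|x|^{-1}*\rho$, where $\|\rho\|_1+\tau^d\|\rho\|_\infty\le1$. Then
\begin{gather}
\int|\wh W(\eta)|\langle\tau\eta\rangle^{\frac14}d\eta\lesssim\tau^{-1},\label{wiener}\\
\|e^{itp(D)}We^{-itp(D)}g\|_X\lesssim\tau^{-1}\|g\|_X .\label{mult}
\end{gather}
\end{prop}

\begin{proof}
Let $W_\nu=P_\nu W$ and $\Lambda=1+\tau\nu$. We have $\wh W=c|\eta|^{1-d}\wh\rho$, $\|P_\nu\rho\|_1\lesssim1$ and $\|P_\nu\rho\|_\infty\lesssim\min(\nu^d,\tau^{-d})\sim(\nu/\Lambda)^d$. Therefore
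\begin{equation}\label{Wnu}
\|W_\nu\|_\infty\lesssim\nu\Lambda^{-d},\qquad\|W_\nu\|_2\lesssim\nu\Lambda^{-d}(\Lambda/\nu)^{\frac d2}.
\end{equation}
In particular $\|\wh W_\nu\|_1\lesssim\nu\Lambda^{-d/2}$. Since $\sum_\nu\nu\Lambda^{-a}\lesssim\tau^{-1}$ for $a>1$, and $\frac d2-\frac14>1$, we obtain \eqref{wiener}.

Put $T_\mu=P_\mu e^{itp(D)}W_\nu e^{-itp(D)}$. As $d-s>1$, for \eqref{mult} it suffices to prove
\begin{equation}\label{goal}
n_\mu\sum_{\mu'}\|T_\mu P_{\mu'}g\|_{(r_\mu)}\lesssim\nu\Lambda^{s-d}\|g\|_X .
\end{equation}

({\it Case:} $\mu\ge64\nu$) Only $\mu'\sim\mu$ contribute. Put $r=\Lambda r_\mu$, so that $r\ge\mu^{-1}$ and $r\ge t\nu\mu^{\al-2}$. For $\xi\in\operatorname{supp}\varphi_\mu$, $|\eta|\le4\nu$ and $|\gamma|\ge1$, the phase in \eqref{eq:vhat} satisfies
$$
|\partial_\xi^\gamma\partial_\eta^{\gamma'}\phi|\lesssim t\nu\mu^{\al-1-|\gamma|}\nu^{-|\gamma'|}\le r^{|\gamma|}\nu^{-|\gamma'|}.
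$$
Hence $\partial_\xi^\gamma(\varphi_\mu e^{i\phi})=a_\gamma(\xi,\eta)e^{i\phi}$ with $|\partial_\eta^{\gamma'}a_\gamma|\lesssim r^{|\gamma|}\nu^{-|\gamma'|}$. We can thus write
$$
a_\gamma(\xi,\eta)\varphi\Big(\frac\eta{2\nu}\Big)=\int c_\gamma(\xi,z)e^{iz\cdot\eta}dz,\qquad\int\sup_\xi|c_\gamma(\xi,z)|\,dz\lesssim r^{|\gamma|}.
$$
Up to a unimodular constant, the iterated commutator $\operatorname{ad}_x^\gamma T_\mu$ equals
$$
\int c_\gamma(D,z)\,e^{itp(D)}W_\nu(\cdot+z)e^{-itp(D)}dz .
$$
Its norm on $L^2$ is $\lesssim r^{|\gamma|}\|W_\nu\|_\infty$. It follows that $\|T_\mu f\|_{(r)}\lesssim\|W_\nu\|_\infty\|f\|_{(r)}$, first with $s$ replaced by any nonnegative integer, and then for $s$ by interpolation. Since $r\ge r_\mu$ and $\|P_{\mu'}g\|_{(r)}\lesssim\Lambda^sn_\mu^{-1}\|g\|_X$, we get \eqref{goal}.

({\it Case:} $\mu<64\nu$) Only $\mu'$ with $\max(\mu,\mu')\sim\nu$ contribute. Put
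$$
\mu_*=\min(\mu,\mu'),\qquad r=r_{\mu_*}+\tau\nu^{\al-1}.
$$
The derivatives of order $j$ of $\widetilde\varphi_\mu e^{itp}$ and of $\widetilde\varphi_{\mu'}e^{-itp}$ are $O(r^j)$. These multipliers are therefore bounded in the norm $\|\cdot\|_{(r)}$. As $r\ge\mu_*^{-1}$, Bernstein's inequalities $L^1\to L^2$ and $L^2\to L^\infty$ at frequency $\mu_*$ hold with the weight $(r+|x|)^s$. Thus
$$
\|T_\mu P_{\mu'}g\|_{(r)}\lesssim\min\big(\|W_\nu\|_\infty,\mu_*^{\frac d2}\|W_\nu\|_2\big)\|P_{\mu'}g\|_{(r)} .
$$
Since $r\ge\max(r_\mu,r_{\mu'})$, the bounds \eqref{Wnu} reduce \eqref{goal} to
$$
\sum_{\mu'}C_{\mu\mu'}\lesssim\Lambda^s,\qquad C_{\mu\mu'}=\frac{n_\mu}{n_{\mu'}}\min\Big(1,\frac{\Lambda\mu_*}\nu\Big)^{\frac d2}\Big(\frac r{r_{\mu'}}\Big)^s .
$$

Suppose first that $\mu\le\mu'\sim\nu$. There are $O(1)$ such terms. Both $n_\mu$ and $\mu^{d/2}n_\mu r_\mu^s$ are nondecreasing in $\mu$, and $\tau\nu^{\al-1}/r_\nu\le\Lambda$. Hence
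$$
C_{\mu\mu'}\lesssim\min\Big(1,\frac{\Lambda\mu}\nu\Big)^{\frac d2}\Big(\big(\frac\nu\mu\big)^{\frac d2}+\Lambda^s\Big)\lesssim\Lambda^s .
$$

Suppose next that $\mu'<\mu\sim\nu$ and $\nu\le1$. With $z=\nu/\mu'\gtrsim1$ we have $r/r_{\mu'}\le1+\Lambda/z$, so
$$
C_{\mu\mu'}\lesssim z^{s-\frac d2}\min(1,\Lambda/z)^{\frac d2}(1+\Lambda/z)^s\lesssim\Lambda^s(z^{-\frac d2}+z^{s-d}).
$$
This is summable over dyadic $z\gtrsim1$.

Finally, suppose that $\mu'<\mu\sim\nu$ and $\nu>1$. Then $\Lambda\sim\tau\nu$ and $r/r_{\mu'}\le\nu^{\al-1}(1+\tau/r_{\mu'})$. Since $m+(\al-1)s=s$,
$$
C_{\mu\mu'}\lesssim\nu^sn_{\mu'}^{-1}\min(1,\tau\mu')^{\frac d2}(1+\tau/r_{\mu'})^s\lesssim\Lambda^s\min\big((\mu')^{d-s},(\mu')^{-m}\big).
$$
The last step is checked separately for $\mu'\le\tau^{-1}$, $\tau^{-1}\le\mu'\le1$ and $\mu'\ge1$. This bound is summable too, and \eqref{goal} follows.
\end{proof}

\subsection{The estimate for large data}

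Here $d=3$ and $\sqrt{3/2}<\al\le2$. The Legendre transform of $p$ is
$$
L(x)=(\al-1)(|x|/\al)^\beta .
$$
The maps $\nabla L$ and $\nabla p$ are inverse to each other, and
\begin{equation}\label{legendre}
L=x\cdot\nabla L-p(\nabla L)=(\al-1)p(\nabla L),\qquad x\cdot\nabla L=\al\,p(\nabla L).
\end{equation}
Put $\ell=(1-\varphi)L$ and $A=\frac12(x\cdot D+D\cdot x)$, and define
$$
\cH=p(D)-A+\ell,\qquad\cD=(\al-1)p(D)-i[p(D),\ell]+\frac1\al x\cdot\nabla\ell .
$$
Away from the origin, the principal symbols of both operators vanish to second order on the graph $\xi=\nabla\ell(x)$. We measure the distance to this graph by
$$
b_j=M^{\frac12-\frac1\al}(\xi_j-\partial_j\ell(x)),\qquad M=\bx^\beta+\bxi^\al .
$$
Writing $a^w$ for the Weyl quantization of a symbol $a$, we set
$$
\|U\|_*=\|\bx^{-\frac12}U\|_2,\qquad\|U\|_Q^2=\sum_{j=1}^3\|b_j^wU\|_2^2+\|U\|_*^2 .
$$
The next lemma is proved in the appendix.

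\begin{lm}\label{lm:Q}
For $U,U'\in\Sigma$ we have $\|U\|_Q\lesssim\|U\|_\Sigma$, and the following hold.

$(a)$ There are $c,C>0$ such that both $(\cH U,U)$ and $(\cD U,U)$ are at least $c\|U\|_Q^2-C\|U\|_*^2$. Moreover $|(\cH U,U')|\lesssim\|U\|_Q\|U'\|_Q$.

$(b)$ If $U\in H^1$ has compact support, then
$$
\|U\|_Q\lesssim\|\bx^{1-\frac\beta2}(D-\nabla\ell)U\|_2+\|U\|_* .
$$

$(c)$ $\|(x-\nabla p(D))U\|_2\lesssim\|U\|_Q$.

$(d)$ Let $\chi\in C_c^\infty(\R^3\setminus\{0\})$ and $R\ge1$. Then $\chi(x/R)U=U_1+U_2$, where
$$
\|(D-\nabla\ell)U_1\|_2\lesssim_\chi R^{\frac\beta2-1}\|U\|_Q,\qquad\|U_2\|_2\lesssim_\chi R^{-\frac\beta2}\|U\|_Q .
$$

$(e)$ Let $\tilde\ell(x)$ be real with $|\partial^\gamma\tilde\ell|\le C_\gamma\bx^{\beta-|\gamma|}$ for all $\gamma$. Then, with a constant depending on $\tilde\ell$ only through the $C_\gamma$,
$$
\big|\big((\ell-(\al-1)p(D))U,U\big)\big|+\big|\big((i[p(D),\tilde\ell]-x\cdot\nabla\tilde\ell)U,U\big)\big|\lesssim\|U\|_Q\|U\|_\Sigma .
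$$
\end{lm}

It is convenient to prescribe the datum at time $t=1$. For $t\ge1$ we put
$$
U(t,x)=t^{\frac3{2\al}}u(t,t^{\frac1\al}x),\qquad q(t)=\|U(t)\|_Q .
$$

\begin{prop}[Pseudo-conformal estimate]\label{prop:pc}
Let $\lambda>0$, and let $u$ solve the equation in \eqref{eq} with $u(1)\in\Sigma$. Then $U(t)\in\Sigma$ for all $t\ge1$, and
\begin{equation}\label{pc}
\sup_{t\ge1}\Big(t\cP(t)+q(t)+t^{-\frac12}\|U(t)\|_\Sigma\Big)+\int_1^\infty q(t)^2\,\frac{dt}t\le C(\|u(1)\|_\Sigma).
\end{equation}
\end{prop}

\begin{proof}
Assume first that $u(1)\in\mathcal S$. By \eqref{range}, Proposition \ref{gwp}(2) justifies the computations below. Let
$$
F(t)=(\cH U,U)+t\cP=tE-(Au,u)+\int\ell(t^{-\frac1\al}x)|u|^2dx .
$$
The virial identity reads
$$
\frac d{dt}(Au,u)=\al\cK-\int x\cdot\nabla V\,|u|^2dx=\al\cK+\cP .
$$
Since $V$ commutes with functions of $x$,
$$
t\frac d{dt}\int\ell(t^{-\frac1\al}x)|u|^2dx=\Big(\big(i[p(D),\ell]-\tfrac1\al x\cdot\nabla\ell\big)U,U\Big).
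$$
As $E=\cK+\cP$ and $t\cK=(p(D)U,U)$, the potential energy cancels and
\begin{equation}\label{mono}
tF'(t)=-(\cD U,U).
\end{equation}
By Lemma \ref{lm:Q}(a), the function $G=F+C\|u\|_2^2+1$ satisfies
$$
G\ge cq^2+t\cP+1,\qquad tG'\le-cq^2+C\|U\|_*^2 .
$$
The repulsion controls the last term. For $r>0$,
\begin{equation}\label{localmass}
\Big(\int_{|x|\le r}|U|^2\Big)^2\le2r\iint\frac{|U(x)|^2|U(x')|^2}{|x-x'|}\,dx\,dx'=\frac{4r}\lambda t^{-\frac1\beta}\,t\cP .
\end{equation}
Summing over dyadic $r\ge1$ gives $\|U\|_*^2\lesssim t^{-\frac1{2\beta}}(t\cP)^{\frac12}$. Thus
$$
G'+cq^2/t\lesssim t^{-1-\frac1{2\beta}}G^{\frac12}.
$$
This bounds $G$, and then $\int_1^\infty q^2dt/t$, in terms of $G(1)\le C(\|u(1)\|_\Sigma)$. Finally, Lemma \ref{lm:Q}(e) gives $\|U\|_\Sigma^2\lesssim t\cK+\|u\|_2^2+q\|U\|_\Sigma$. Since $\cK\le E$, we get $\|U\|_\Sigma^2\lesssim t$.

For a general datum, approximate $u(1)$ in $\Sigma$ by Schwartz functions. By Proposition \ref{gwp}(1) and the bounds just proved, the corresponding $U_n(t)$ converge to $U(t)$ strongly in $H^{\al/2}$ and weakly in $\Sigma$. Lower semicontinuity and Fatou's lemma give \eqref{pc}.
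\end{proof}

\section{Modified scattering}

In both proofs we use, for $t\ge1$, the rescaled density and potential
$$
\varrho_t(y)=t^d|u(t,ty)|^2,\qquad\Phi(t,y)=tV(t,ty)=\lambda(|\cdot|^{-1}*\varrho_t)(y).
$$
Since $\nabla p$ is globally H\"older continuous of order $\al-1$, the phase in \eqref{eq:vhat} satisfies
\begin{equation}\label{phase}
|\phi(\xi,\eta)-\phi(\xi',\eta)|\lesssim t|\eta||\xi-\xi'|^{\al-1},\qquad|\phi(\xi,\eta)-t\eta\cdot\nabla p(\xi)|\lesssim t|\eta|^\al .
\end{equation}

\subsection{Proof of Theorem \ref{thm:small}}

Below, $\delta>0$ is independent of $\ez$ and may decrease from line to line. The function $t\mapsto\|u(t)\|_\infty$ is continuous, and by \eqref{tame} it is $O(\ez)$ on $[0,1]$. Suppose that for some $T\ge1$
\begin{equation}\label{boot}
\|u(t)\|_\infty\le\ez^{\frac12}\tau^{-\frac d2},\qquad0\le t\le T .
\end{equation}
Then Proposition \ref{prop:mult} applies with $\rho=|u|^2/(2\ez)$. We regard \eqref{eq:v} as a linear equation with given $V$. Its Picard series converges to $v$ in $L^2$. Estimating each term by \eqref{mult} and \eqref{X0}, we obtain
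\begin{equation}\label{Xgrowth}
\|v(t)\|_X\lesssim\ez\tau^{C\ez},\qquad0\le t\le T .
\end{equation}

\subsubsection{Phase approximation}
Let $\vartheta=\min(\frac{\al-1}8,s-\frac d2)$. Then $\|\wh u_0\|_{C^\vartheta}\lesssim\ez$, where $C^\vartheta$ is the space of bounded H\"older continuous functions. By \eqref{phase}, $\|e^{i\phi(\cdot,\eta)}\|_{C^\vartheta}\lesssim\langle\tau\eta\rangle^{1/8}$. So by \eqref{wiener} the operator in \eqref{eq:vhat} has norm $O(\ez/\tau)$ on $C^\vartheta$, and
$$
\|\wh v(t)\|_{C^\vartheta}\lesssim\ez\tau^{C\ez}.
$$
Using \eqref{phase} again, we find
\begin{align*}
|e^{i\phi}\wh v(\xi-\eta)-e^{it\eta\cdot\nabla p(\xi)}\wh v(\xi)|&\lesssim\big((t|\eta|^\al)^{\frac18}+|\eta|^\vartheta\big)\|\wh v\|_{C^\vartheta}\\
&\lesssim\tau^{-\vartheta}\langle\tau\eta\rangle^{\frac14}\|\wh v\|_{C^\vartheta}.
\end{align*}
We insert this in \eqref{eq:vhat}. By \eqref{wiener} and Fourier inversion, for small $\ez$,
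$$
i\partial_t\wh v(t,\xi)=V(t,t\nabla p(\xi))\,\wh v(t,\xi)+O(\ez\tau^{-1-\frac\vartheta2})
$$
uniformly in $\xi$. Define
$$
B(t,\xi)=\int_0^tV(t',t'\nabla p(\xi))\,dt',\qquad g=e^{iB}\wh v .
$$
Since $B$ is real,
\begin{equation}\label{cauchy}
\|g(t')-g(t)\|_\infty\lesssim\ez\tau^{-\frac\vartheta2},\qquad0\le t\le t'\le T .
\end{equation}

\subsubsection{Proof of \eqref{decay}}
Fix $m_1\in(m_0,m)$. By \eqref{X2} and \eqref{Xgrowth},
$$
\|\bxi^mg(t)\|_\infty+\|\bxi^{\frac m2}g(t)\|_2\lesssim\ez\tau^{C\ez}.
$$
For $t\le t'\le2t+1$ we use \eqref{cauchy} where $|\xi|$ is below a small fixed power of $\tau$, and the last bound elsewhere. For small $\ez$ this gives
\begin{equation}\label{cauchy2}
\|\bxi^{m_1}(g(t')-g(t))\|_\infty+\|g(t')-g(t)\|_2\lesssim\ez\tau^{-\delta}.
\end{equation}
Dyadic summation extends \eqref{cauchy2} to all $0\le t\le t'\le T$. In particular $\|\bxi^{m_1}\wh v(t)\|_\infty\lesssim\ez$.

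Proposition \ref{prop:decay} and \eqref{Xgrowth} now give $\|u(t)\|_\infty\le C\ez\tau^{-d/2}$ on $[0,T]$, with $C$ independent of $T$. This improves \eqref{boot} when $\ez$ is small. By continuity, \eqref{decay} and all the estimates above hold for all $t\ge0$. Moreover $g(t)$ tends to a limit $g_+$, with the rate \eqref{cauchy2}.

\subsubsection{Proof of \eqref{asympt}}
Let $\varrho_+(y)\,dy$ be the image of the measure $|g_+|^2d\xi$ under $\nabla p$, and let $\Phi_+=\lambda|\cdot|^{-1}*\varrho_+$. With $\eta=\zeta/t$,
\begin{align*}
(2\pi)^{\frac d2}\wh\varrho_t(\zeta)&=\int e^{-i\phi}\,\wh v(\xi)\overline{\wh v(\xi-\eta)}\,d\xi,\\
(2\pi)^{\frac d2}\wh\varrho_+(\zeta)&=\int e^{-i\zeta\cdot\nabla p(\xi)}|g_+(\xi)|^2d\xi .
\end{align*}
By \eqref{phase}, \eqref{X2}, \eqref{Xgrowth} and \eqref{cauchy2},
\begin{align*}
|\wh\varrho_t(\zeta)-\wh\varrho_+(\zeta)|&\lesssim t^{1-\al}|\zeta|^\al\|v\|_2^2+t^{-1}|\zeta|\|xv\|_2\|v\|_2+\big\||g|^2-|g_+|^2\big\|_1\\
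&\lesssim t^{-\delta}\langle\zeta\rangle^2 .
\end{align*}
By \eqref{decay}, $\|\wh\varrho_t\|_2\lesssim1$, and by Fatou's lemma the same holds for $\wh\varrho_+$. For $N\ge1$ we conclude that
$$
\|\Phi(t)-\Phi_+\|_\infty\lesssim\int|\zeta|^{1-d}|\wh\varrho_t-\wh\varrho_+|\,d\zeta\lesssim t^{-\delta}N^3+N^{1-\frac d2}.
$$
With $N=t^{\delta/6}$ this is a negative power of $t$. Since $\partial_tB=t^{-1}\Phi(t,\nabla p)$, there is a real function $B_+$ with
$$
\|B(t)-\Phi_+(\nabla p)\log t-B_+\|_\infty\lesssim t^{-\delta}.
$$
Set $\wh u_+=e^{-iB_+}g_+$. Then $\Phi_+(\nabla p)$ is the function $\Psi$ of \eqref{Psi}, and \eqref{asympt} follows.

\subsubsection{Frequency weights}
Suppose that $\|\bxi^k\wh u_0\|_\infty\le\ez$. Put $Z(t)=\ez+\|\bxi^k\wh v(t)\|_\infty$ and $j=\max(k+1-d,0)$. Since $d-1>\frac d2$, we have $\|u\|_{H^j}\lesssim Z$. In particular $u_0\in H^j$, so $u\in C(\R;H^j)$. In \eqref{eq:vhat} we use
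$$
\bxi^k\lesssim\langle\xi-\eta\rangle^k+\mathbf 1_{|\eta|\ge1}|\eta|^k,\qquad\|\mathbf 1_{|\eta|\ge1}|\eta|^k\wh V\|_2\lesssim\||u|^2\|_{H^j}\lesssim\|u\|_\infty\|u\|_{H^j}.
$$
This gives
$$
Z(t)\le2\ez+C\int_0^t\big(\|\wh V\|_1Z+\|u\|_2\|u\|_\infty\|u\|_{H^j}\big)dt' .
$$
The same inequality for the weights $\min(\bxi^k,n)$, $n\to\infty$, shows that $Z$ is locally bounded. By \eqref{wiener}, \eqref{decay} and Gronwall's inequality, $Z(t)\lesssim\ez\tau^{C\ez}$. The argument for \eqref{cauchy2} now applies with $(k',k)$ in place of $(m_1,m)$. This yields the last assertion of Theorem \ref{thm:small}. \qed

\subsection{Proof of Theorem \ref{thm:large}}

We may prescribe the datum at $t=1$. Indeed, a time translation only multiplies $\wh u_+$ by a unimodular function, because $e^{i\Psi\log(1+1/t)}\to1$ almost everywhere. The decay of $\cP$ is contained in \eqref{pc}.

Let $R=t^{1/\beta}$, so that $tL(y)=L(Ry)$. Define
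$$
w(t,y)=t^{\frac32}e^{-itL(y)}u(t,ty)=R^{\frac32}(e^{-iL}U)(t,Ry).
$$
Then $|w|^2=\varrho_t$ and $-\Delta\Phi=4\pi\lambda|w|^2$. As $u\in C(\R;H^{1/2})$, the potential $\Phi$ is continuous in time with values in $L^\infty\cap\dot H^1$. Proposition \ref{prop:pc} and Lemma \ref{lm:Q}(c) give
\begin{equation}\label{apriori}
\|\nabla\Phi(t)\|_2^2=8\pi\lambda\,t\cP\lesssim1,\qquad\|(x-t\nabla p(D))u(t)\|_2\lesssim t^{\frac1\al}.
\end{equation}
Since $\al-1\le\frac\al2$, the conservation laws bound $\|\nabla p(D)u\|_2$. Together with \eqref{localmass} this yields
\begin{equation}\label{tight}
\|yw(t)\|_2\lesssim1,\qquad\int_{|y|\le r}|w(t)|^2dy\lesssim r^{\frac12}.
\end{equation}

\subsubsection{Convergence with the exact phase}
Put
$$
\Theta(t,y)=\int_1^t\Phi(t',y)\,\frac{dt'}{t'},\qquad z=e^{i\Theta}w .
$$
We claim that $z(t)$ converges in $L^2$ as $t\to\infty$.

A direct computation gives, in $H^{-1}_{loc}$,
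$$
i\partial_tw=\frac1t\Phi w+\frac1te^{-itL}\big(tp(D/t)-A+tL\big)e^{itL}w .
$$
Let $\Omega\subset\R^3\setminus\{0\}$ be compact, and let $T$ be so large that $T^{1/\beta}|y|\ge2$ on $\Omega$. For $\psi_T\in H^1\cap L^\infty$ supported in $\Omega$ and for $t\ge T$, set
$$
\psi(t)=e^{-i(\Theta(t)-\Theta(T))}\psi_T,\qquad\psi^\sharp(t,x)=R^{-\frac32}e^{iL(x)}\psi(t,x/R).
$$
Then $\psi\in C^1([T,\infty);H^1)$. When we differentiate $(w,\psi)$ the potential cancels. Since $\ell=L$ on the support of $\psi^\sharp$, the change of variables $x=Ry$ gives
$$
i\frac d{dt}(w,\psi)=\frac1t(\cH U,\psi^\sharp).
$$
By Lemma \ref{lm:Q}(b) and \eqref{apriori},
\begin{align*}
\|\psi^\sharp\|_Q&\lesssim_\Omega t^{-\frac12}\|\nabla\psi(t)\|_2+t^{-\frac1{2\beta}}\|\psi_T\|_2,\\
\|\nabla\psi(t)\|_2&\lesssim\|\nabla\psi_T\|_2+\|\psi_T\|_\infty\log(t/T).
\end{align*}
We apply Lemma \ref{lm:Q}(a), integrate, and use the Cauchy--Schwarz inequality for the measure $dt/t$. The result is
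\begin{equation}\label{pairing}
\begin{aligned}
&\sup_{t\ge T}\big|\big(z(t)-z(T),e^{i\Theta(T)}\psi_T\big)\big|\\
&\qquad\lesssim_\Omega\Big(\int_T^\infty q^2\frac{dt}t\Big)^{\frac12}\Big(\|\psi_T\|_2+T^{-\frac12}\|\nabla\psi_T\|_2+T^{-\frac12}\|\psi_T\|_\infty\Big).
\end{aligned}
\end{equation}

It remains to choose $\psi_T$ close to $w(T)$ with the last factor bounded. By \eqref{pc} there is a sequence of times $T\to\infty$ along which $q(T)\to0$. Below, $o(1)$ refers to this sequence.

Fix $0<\ep<1$. By \eqref{tight} there is $\chi\in C_c^\infty(\R^3\setminus\{0\})$ with $0\le\chi\le1$ and $\|(1-\chi)w(t)\|_2\le\ep$ for all $t\ge1$. Let $\Omega$ contain a neighborhood of its support. For large $T$, Lemma \ref{lm:Q}(d) and rescaling give
$$
\chi w(T)=w_1+w_2,\qquad\|\nabla w_1\|_2\lesssim_\chi T^{\frac12}q(T),\qquad\|w_2\|_2\lesssim_\chi T^{-\frac12}q(T).
$$
Let $\kappa_T$ be a standard nonnegative mollifier at scale $T^{-1/2}$, and put $f=\kappa_T*(\chi w(T))$. For large $T$ it is supported in $\Omega$, and
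$$
\|f-\chi w(T)\|_2\lesssim T^{-\frac12}\|\nabla w_1\|_2+\|w_2\|_2=o(1),\qquad\|\nabla f\|_2\lesssim T^{\frac12}.
$$
By Jensen's inequality $|f|^2\le\kappa_T*|w(T)|^2=-(4\pi\lambda)^{-1}\kappa_T*\Delta\Phi(T)$. Hence
$$
\|f\|_4^4\lesssim\|\nabla\kappa_T\|_1^2\|\nabla\Phi(T)\|_2^2\lesssim T,
$$
with a constant independent of $\ep$. We now truncate:
$$
\psi_T=f\min\big(1,\ep^{-1}T^{\frac12}/|f|\big).
$$
The projection of $\mathbb C$ onto a disc is $1$-Lipschitz. So $|\nabla\psi_T|\le|\nabla f|$, and the last factor in \eqref{pairing} is $O(\ep^{-1})$. Moreover
$$
\|f-\psi_T\|_2^2\le\int_{|f|>T^{1/2}/\ep}|f|^2\le\ep^2T^{-1}\|f\|_4^4\lesssim\ep^2 .
$$
Thus $\|z(T)-e^{i\Theta(T)}\psi_T\|_2\le C\ep+o(1)$, with $C$ independent of $\ep$. By conservation of mass, \eqref{pairing} and \eqref{pc},
$$
\sup_{t\ge T}\|z(t)-z(T)\|_2^2=2\sup_{t\ge T}\operatorname{Re}\big(z(T)-z(t),z(T)\big)\le C\ep+o(1).
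$$
As $\ep$ is arbitrary, $z(t)$ converges in $L^2$ to some $z_+$.

\subsubsection{The logarithmic phase}
It follows that $\varrho_t\to\varrho_+:=|z_+|^2$ in $L^1$. Put $\Phi_+=\lambda|\cdot|^{-1}*\varrho_+$. By \eqref{apriori} and Fatou's lemma, $\nabla\Phi_+\in L^2$. With $\eta=\zeta/t$,
$$
(2\pi)^{\frac32}\partial_t\wh\varrho_t(\zeta)=i\Big(e^{-i\eta\cdot x}\big(t^{-1}\eta\cdot x+p(D-\eta)-p(D)\big)u,u\Big).
$$
By \eqref{phase} and \eqref{apriori}, the right side is $O(|\zeta|t^{-1-\frac1\beta}+|\zeta|^\al t^{-\al})$. Since $\al-1\ge1/\beta$, we get $|\wh\varrho_t-\wh\varrho_+|\lesssim t^{-1/\beta}|\zeta|\langle\zeta\rangle$. We use this for $|\zeta|\le N$, and the bounds on $\nabla\Phi$ and $\nabla\Phi_+$ for $|\zeta|>N$. For $N\ge1$ this gives
$$
\|\Phi(t)-\Phi_+\|_2^2\lesssim t^{-\frac2\beta}N^3+N^{-2}.
$$
With $N=t^{1/(3\beta)}$ this is a negative power of $t$. Therefore $\Theta(t)-\Phi_+\log t$ converges in $L^2$, and hence in measure, to a real function $\Theta_+$. Dominated convergence yields
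\begin{equation}\label{physical}
\|w(t)-e^{-i\Phi_+\log t}w_+\|_2\to0,\qquad w_+=e^{-i\Theta_+}z_+ .
\end{equation}

\subsubsection{Return to the frequency space}
Consider the unitary operators on $L^2$ given by
\begin{align*}
\mathcal M_ta(y)&=\Big(\frac t{2\pi}\Big)^{\frac32}\int e^{it(y\cdot\xi-p(\xi)-L(y))}a(\xi)\,d\xi,\\
\mathcal Ma(y)&=e^{-\frac{3\pi i}4}(\det\nabla^2L(y))^{\frac12}a(\nabla L(y)).
\end{align*}
Then $w(t)=\mathcal M_t\wh v(t)$. Define $\wh u_+=\mathcal M^{-1}w_+$. The change of variables $y=\nabla p(\sigma)$ shows that $\Phi_+(\nabla p)$ is the function $\Psi$ of \eqref{Psi}. In view of \eqref{physical}, the $L^2$ version of \eqref{asympt2} follows from
\begin{equation}\label{MM}
\|(\mathcal M_t-\mathcal M)(e^{-i\Psi\log t}a)\|_2\to0\qquad\text{for all }a\in L^2 .
\end{equation}

By density we may take $a\in C_c^\infty(\R^3\setminus\{0\})$. Replace $\Phi_+$ by its mollification at scale $(\log t)^{-2}$. Since $\nabla\Phi_+\in L^2$, this changes $e^{-i\Psi\log t}a$ by $O(1/\log t)$ in $L^2$. The new amplitude $a_t$ is supported in $\operatorname{supp}a$, and each of its derivatives is bounded by a power of $\log t$. Stationary phase gives $|(\mathcal M_t-\mathcal M)a_t(y)|\lesssim t^{-1}\langle y\rangle^{-2}\|a_t\|_{C^n}$ for a fixed $n$. This proves \eqref{MM}.

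\subsubsection{Convergence of the kinetic energy}
To upgrade the convergence from $L^2$ to $H^{\al/2}$, it suffices to show that $\cK(t)\to\int p|\wh u_+|^2d\xi$.

For $1\le r\le r'$ let $L_{r,r'}=(\varphi(\cdot/r')-\varphi(\cdot/r))L$. The function $\tilde\ell(x)=tL_{r,r'}(x/R)=L_{rR,r'R}(x)$ satisfies the hypothesis of Lemma \ref{lm:Q}(e), uniformly in $r,r',t$. By \eqref{pc},
$$
\Big|\frac d{dt}\int L_{r,r'}|w|^2dy\Big|=t^{-2}\big|\big((i[p(D),\tilde\ell]-x\cdot\nabla\tilde\ell)U,U\big)\big|\lesssim t^{-\frac32}.
$$
Integrating and letting $r'\to\infty$, we find for $t\ge T$
$$
\int_{|y|\ge2r}L|w(t)|^2\le\int_{|y|\ge r}L|w(T)|^2+CT^{-\frac12}.
$$
As $U(T)\in\Sigma$, the right side is small if we choose first $T$ and then $r$ large. Therefore $\int L|w(t)|^2\to\int L|w_+|^2$. By \eqref{legendre} this limit equals $(\al-1)\int p|\wh u_+|^2$. On the other hand, Lemma \ref{lm:Q}(e) and \eqref{pc} give
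$$
t\int L|w(t)|^2dy=(\ell U,U)+O(1)=(\al-1)t\cK(t)+O(t^{\frac12}).
$$
Hence $\cK(t)\to\int p|\wh u_+|^2$, and Theorem \ref{thm:large} is proved. \qed

\section{Appendix}

We prove Lemma \ref{lm:Q}. Put $h=\bx^{-1}\bxi^{-1}$. Let $\omega$ be a product of real powers of $\bx$, $\bxi$ and $M$. We denote by $S(\omega)$ the class of smooth symbols with
$$
|\partial_x^\gamma\partial_\xi^{\gamma'}a|\le C_{\gamma\gamma'}\,\omega\,\bx^{-|\gamma|}\bxi^{-|\gamma'|}.
$$
We use the following facts of the Weyl calculus for the metric $\bx^{-2}dx^2+\bxi^{-2}d\xi^2$; see \cite[Theorems 18.5.4 and 18.6.3]{ho}. They hold uniformly on bounded sets of symbols.

\smallskip
\noindent$\bullet$ If $a\in S(1)$, then $a^w$ is bounded on $L^2$, with norm controlled by a seminorm of $a$.

\noindent$\bullet$ If $a_j\in S(\omega_j)$, then $a_1^wa_2^w$ has a Weyl symbol in $S(\omega_1\omega_2)$, with the asymptotic expansion $a_1a_2+\frac1{2i}\{a_1,a_2\}+\cdots$. The term of order $n$ is bilinear in the $n$-th derivatives of $a_1$ and $a_2$. The remainder after the terms of order less than $n$ lies in $S(\omega_1\omega_2h^n)$. The symbol of $i[a_1^w,a_2^w]$ is $\{a_1,a_2\}=\nabla_\xi a_1\cdot\nabla_xa_2-\nabla_xa_1\cdot\nabla_\xi a_2$ modulo $S(\omega_1\omega_2h^3)$.
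\smallskip

Young's inequality gives $\bx\bxi\le M$ and $\bx^{\beta-1}\bxi^{\al-1}\le M$. Also $b_j\in S(M^{1/2})$. Every $a\in S(M^{1/2})$ is the sum of a symbol in $S(\bx^{\beta/2})$ and one in $S(\bxi^{\al/2})$, so that $\|a^wU\|_2\lesssim\|U\|_\Sigma$. In particular $\|U\|_Q\lesssim\|U\|_\Sigma$. By density it suffices to consider Schwartz functions below.

Choose $c_0$ small and then $M_0$ large, and define nonnegative symbols in $S(1)$ by
$$
\chi_0=\varphi(M/M_0),\qquad\chi_1=(1-\chi_0)\varphi(c_0^{-1}M^{-\frac12}b),\qquad\chi_2=1-\chi_0-\chi_1 .
$$
The function $\chi_0$ has compact support. On the support of $\chi_2$ we have $|b|^2\sim M$. On the support of $\chi_1$ we have $\ell=L$, and the points $\xi_\theta=\nabla L(x)+\theta(\xi-\nabla L(x))$, $0\le\theta\le1$, satisfy
\begin{equation}\label{near}
|\xi_\theta|\ge2,\qquad|\xi_\theta|^\al\sim|x|^\beta\sim M\sim h^{-1}.
\end{equation}

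We call a quadratic form $\mathcal R$ \emph{negligible} if for every $\ep>0$
$$
|\mathcal R(U)|\le\ep\|U\|_Q^2+C_\ep\|U\|_*^2 .
$$
We call a symbol \emph{characteristic} if it vanishes on the graph $\xi=\nabla\ell(x)$ outside a compact set. For families of symbols this compact set is fixed.

\begin{lm}\label{lm:calc}
The following statements hold uniformly on bounded sets of symbols.

$(1)$ The forms $(a^wb_j^wU,b_k^wU)$ with $a\in S(h)$, $(a^wU,U)$ with $a\in S(Mh^2)$, and $\|a^wU\|_2^2$ with $a\in S(M^{1/2}h)$ are negligible.

$(2)$ Let $a$ be characteristic. If $a\in S(M^{1/2})$, then $\|a^wU\|_2\lesssim\|U\|_Q$. If $a\in S(M)$, then $|(a^wU,U)|\lesssim\|U\|_Q\|U\|_\Sigma$.
\end{lm}

\begin{proof}
(1) Let $a\in S(h)$. As $N\to\infty$, the symbol $a(1-\varphi(M/N))$ tends to zero in $S(1)$. The symbol of $b_k^w(a\varphi(M/N))^wb_j^w$ is a Schwartz function, so its form is bounded by $C_N\|U\|_*^2$. This proves the first claim.

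Next let $a\in S(Mh^n)$ with $n\ge2$. By \eqref{near}, $(\chi_0+\chi_1)a\in S(h)$. Also $\chi_2a=e|b|^2$ with $e\in S(h^n)$, and $(e|b|^2)^w-\sum_jb_j^we^wb_j^w$ has its symbol in $S(Mh^{n+1})$. We start with $n=2$ and repeat this step on the remainder until $n\ge\beta+1$, when $S(Mh^n)\subset S(h)$. We obtain
$$
a^w=\sum_jb_j^we_1^wb_j^w+e_0^w,\qquad e_0,e_1\in S(h).
$$
The sum is negligible by the first claim. The operator $\bx^{1/2}e_0^w\bx^{1/2}$ is bounded on $L^2$, so the last term is $O(\|U\|_*^2)$. This proves the second claim. The third follows by applying the second to $(a^w)^*a^w$.

(2) Let $a\in S(\omega)$ be characteristic. On the support of $\chi_1$ write
$$
a(x,\xi)=a(x,\nabla L(x))+(\xi-\nabla L(x))\cdot\int_0^1\nabla_\xi a(x,\xi_\theta)\,d\theta,
$$
and on the support of $\chi_2$ write $a=\sum_j(ab_j|b|^{-2})b_j$. Thus $a=\sum_je_jb_j+a_0$, where $e_j\in S(\omega M^{-1/2})$ and $a_0\in C_c^\infty$.

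If $\omega=M^{1/2}$, then $a^w=\sum e_j^wb_j^w$ modulo a symbol in $S(M^{1/2}h)$. If $\omega=M$, then $a^w=\frac12\sum(e_j^wb_j^w+b_j^we_j^w)$ modulo a symbol in $S(Mh^2)$. Both estimates now follow from (1).
\end{proof}

The singular part $p_0$ lies outside the calculus. The next lemma treats it, and uses \eqref{range}.

\begin{lm}\label{lm:low}
Let $U_\flat=\varphi(D/8)U$. Then $\|\bx^{\beta/2}U_\flat\|_2\lesssim\|U\|_Q$. If $\tilde\ell$ is as in Lemma \ref{lm:Q}$(e)$, then $(i[p_0(D),\tilde\ell]U,U)$ is negligible, uniformly in $\tilde\ell$.
\end{lm}

\begin{proof}
Modulo $S(M^{1/2}h)$, the symbol of $\bx^{\beta/2}\varphi(D/8)$ is $\bx^{\beta/2}\varphi(\xi/8)$. This is a characteristic symbol in $S(M^{1/2})$, so the first claim follows from Lemma \ref{lm:calc}.

By \eqref{range} we can fix $0<\delta\le\frac12$ with $\beta+2\delta<3+2\al$. The convolution kernel of $p_0(D)$ is $O(\bx^{-3-\al})$. Hence the kernel of
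$$
\bx^{\delta-\frac\beta2}[p_0(D),\tilde\ell]\bx^{\delta-\frac\beta2}
$$
is bounded by a constant times the symmetric function
$$
J(x,x')=\bx^{\delta-\frac\beta2}\langle x'\rangle^{\delta-\frac\beta2}\langle x-x'\rangle^{-3-\al}|\tilde\ell(x)-\tilde\ell(x')| .
$$
If $\frac12\le\bx/\langle x'\rangle\le2$, the mean value theorem gives $J\lesssim\langle x-x'\rangle^{-2-\al}$, which is an integrable function of $x-x'$. If $\bx\ge2\langle x'\rangle$, then $J\lesssim\bx^{\frac\beta2+\delta-3-\al}\langle x'\rangle^{\delta-\frac\beta2}$, and
$$
\iint_{\bx\ge2\langle x'\rangle}J^2\,dx\,dx'\lesssim\int\langle x'\rangle^{4\delta-3-2\al}dx'<\infty .
$$
So this operator is bounded on $L^2$.

Next, $(i[p_0(D),\tilde\ell]U,U)=-2\operatorname{Im}(\tilde\ell U,p_0(D)U_\flat)$, and this equals
$$
(i[p_0(D),\tilde\ell]U_\flat,U_\flat)-2\operatorname{Im}\big(\varphi(D/2)\,\tilde\ell\,(1-\varphi(D/8))U,\,p_0(D)U_\flat\big).
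$$
The two cutoffs in the last term have disjoint supports, so the operator $\varphi(D/2)\tilde\ell(1-\varphi(D/8))$ has a Schwartz symbol. The whole expression is thus bounded by $C\|\bx^{\beta/2-\delta}U_\flat\|_2^2+C\|U\|_*^2$. It is negligible, because
$$
\|\bx^{\frac\beta2-\delta}U_\flat\|_2\le\ep\|\bx^{\frac\beta2}U_\flat\|_2+C_\ep\|U_\flat\|_*
$$
and $\|U_\flat\|_*\lesssim\|U\|_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:Q}]
(a) The operator $p_0(D)$ is nonnegative, and $|(p_0(D)U,U')|\lesssim\|U_\flat\|_2\|U'_\flat\|_2$. By Lemma \ref{lm:low} we may therefore replace $p$ by $p_1$ in $\cH$ and $\cD$. Modulo $S(Mh^2)$, their Weyl symbols are then
$$
a_\cH=p_1-x\cdot\xi+\ell,\qquad a_\cD=(\al-1)p_1-\nabla p_1\cdot\nabla\ell+\tfrac1\al x\cdot\nabla\ell .
$$
Both lie in $S(M)$. Put $\xi_0=\nabla L(x)$. By \eqref{legendre}, for $|x|,|\xi|\ge2$,
\begin{align*}
a_\cH&=p(\xi)-p(\xi_0)-\nabla p(\xi_0)\cdot(\xi-\xi_0),\\
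a_\cD&=p(\xi_0)-p(\xi)-\nabla p(\xi)\cdot(\xi_0-\xi).
\end{align*}
For other $(x,\xi)$ these identities hold up to $O(\bx^{\beta-1}+\bxi^{\al-1})$, which is $o(M)$ as $M\to\infty$. The right sides are continuous and homogeneous of degree $\al$ in $(\xi,\xi_0)$. By strict convexity they are positive when $\xi\ne\xi_0$.

Let $a$ be either symbol. If $M_0$ is large, it follows that $a\sim M$ on the support of $\chi_2$. On the support of $\chi_1$, Taylor's formula gives $a=(\xi-\xi_0)\cdot H(\xi-\xi_0)$, where
$$
H=\int_0^1(1-\theta)\nabla^2p(\xi_\theta)\,d\theta\quad\text{for }a_\cH,\qquad H=\int_0^1\theta\,\nabla^2p(\xi_\theta)\,d\theta\quad\text{for }a_\cD .
$$
By \eqref{near} the eigenvalues of $H$ are comparable to $M^{1-2/\al}$. The real symmetric matrix
$$
(a_{jk})=\chi_0I+\chi_1M^{\frac2\al-1}H+\chi_2\,a|b|^{-2}I
$$
therefore has entries in $S(1)$ and is at least $2cI$ for some $c>0$. Moreover $a-\sum a_{jk}b_jb_k\in C_c^\infty$.

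The first order term in the symbol of $\sum b_j^wa_{jk}^wb_k^w$ is
$$
\frac1{2i}\sum_{j,k}\big(\{b_j,a_{jk}\}b_k+b_j\{a_{jk},b_k\}+a_{jk}\{b_j,b_k\}\big),
$$
which vanishes by symmetry. Hence
\begin{equation}\label{squares}
a^w=\sum_{j,k}b_j^wa_{jk}^wb_k^w+r^w,\qquad r\in S(Mh^2).
\end{equation}
Let $e$ be the positive square root of $(a_{jk})-cI$. Its entries lie in $S(1)$, and $(a_{jk}^w)=cI+(e^w)^*e^w$ modulo symbols in $S(h)$. By Lemma \ref{lm:calc}(1), $(a^wU,U)\ge c\sum\|b_j^wU\|_2^2$ up to a negligible form. This gives both lower bounds. Formula \eqref{squares} also gives $|(\cH U,U)|\lesssim\|U\|_Q^2$, and polarization gives the sesquilinear bound.

(b) Let $\omega=M^{\frac12-\frac1\al}$. Since $\al\le2$, we have $\omega\in S(\bx^{1-\beta/2})$. Also $b_j^w=\omega^w(D_j-\partial_j\ell)+r_j^w$ with $r_j\in S(M^{1/2}h)$. By Lemma \ref{lm:calc}(1), the terms $r_j^wU$ can be absorbed in the left side at the cost of $C\|U\|_*$.

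(c) The symbol $x-\nabla p_1(\xi)$ is characteristic and lies in $S(M^{1/\beta})\subset S(M^{1/2})$. Also $\|\nabla p_0(D)U\|_2\lesssim\|U_\flat\|_2$. The claim follows from Lemmas \ref{lm:calc} and \ref{lm:low}.

(d) Choose $C_1\ge1$ such that $|\nabla\ell|\le C_1R^{\beta-1}$ on the support of $\chi(x/R)$. Put
$$
a_1=\chi(x/R)\,\varphi\big(\xi/(C_1R^{\beta-1})\big),\qquad a_2=\chi(x/R)-a_1,\qquad U_j=a_j^wU .
$$
The symbols $R^{\beta/2}a_2$ are characteristic and bounded in $S(M^{1/2})$, which gives the bound for $U_2$. On the support of $a_1$ we have $M\sim R^\beta$, so $R^{1-\beta/2}a_1$ is bounded in $S(M^{\frac12-\frac1\al})$. Modulo $S(M^{1/2}h)$, the symbol of $R^{1-\beta/2}(D_j-\partial_j\ell)a_1^w$ is therefore the characteristic symbol $R^{1-\beta/2}(\xi_j-\partial_j\ell)a_1\in S(M^{1/2})$, with bounds uniform in $R$. Lemma \ref{lm:calc} gives the bound for $U_1$.

(e) By Lemma \ref{lm:low} the terms containing $p_0$ are $O(\|U\|_Q^2)$. Modulo $S(Mh^2)$, the remaining symbols are $\ell-(\al-1)p_1$ and $\nabla\tilde\ell\cdot(\nabla p_1-x)$. Both lie in $S(M)$, and both are characteristic, by \eqref{legendre} and $\nabla p(\nabla L(x))=x$. The claim follows from Lemma \ref{lm:calc} and $\|U\|_Q\lesssim\|U\|_\Sigma$.
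\end{proof}

\end{document}
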